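\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt,topsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\SIP}{\mathsf{SIP}}
\newcommand{\CIP}{\mathsf{CIP}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The complexity of the intersection problem for Droms RAAGs}
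\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that, in every right-angled Artin group of Droms type, one can decide in polynomial time whether two finitely generated subgroups have finitely generated intersection, and whether two of their cosets meet. More generally, given a Droms graph with clique number $\omega$ and $k$ subgroups, of total size $n$, we compute the rank of the intersection and solve the coset problem in time $k^{O(\omega)}n^{O(k)}$. A basis is found with an overhead polynomial in the rank. For two subgroups the exponential dependence on $\omega$ is optimal, and the decision problems are $\mathsf{NP}$-hard when the graph is part of the input. When the group is fixed and not Howson, and $k$ is part of the input, they are $\mathsf{PSPACE}$-complete.
\end{abstract}

\section{Introduction}

Howson~\cite{How} proved that two finitely generated subgroups of a free group always meet in a finitely generated subgroup, and Stallings' graphs~\cite{Sta} produce a basis of the intersection in polynomial time. A single central generator changes this picture. In $\gen{t}\times\gen{a,b}\cong\ZZ\times\FF_2$, the subgroup $\gen{a,b}$ meets $\gen{ta,b}$ in a free group of infinite rank, and it meets $\gen{ta,b,t^m}$ in a free group of rank $m+1$. So an algorithm must first find out whether a finite answer exists, and that answer may be much longer than the question. We study the cost of the following two problems, for $k\geq2$.

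\medskip\noindent
\textbf{Subgroup intersection problem, $\SIP_k(G)$.} \emph{The input consists of finite generating sets of subgroups $H_1,\dots,H_k\leq G$. Return a finite generating set of $H_1\cap\dots\cap H_k$, or report that there is none.}

\medskip\noindent
\textbf{Coset intersection problem, $\CIP_k(G)$.} \emph{The input also contains elements $g_1,\dots,g_k\in G$. Return an element of $H_1g_1\cap\dots\cap H_kg_k$, or report that there is none.}

\begin{defn}
The \emph{partially commutative group} (\emph{PC-group}) of a simple graph $\Gamma$ has the vertices of $\Gamma$ as generators, with one relation $uv=vu$ for each edge $\{u,v\}$. A generating set of this kind is a \emph{basis}, and its cardinality is the rank of the group. For finite $\Gamma$ the group is a \emph{right-angled Artin group} (RAAG). If moreover no four vertices of $\Gamma$ induce a path or a cycle, we speak of a \emph{Droms graph} and a \emph{Droms group}.
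\end{defn}

By~\cite{Dro}, the Droms groups are the RAAGs all of whose subgroups are PC-groups. Delgado, Ventura and Zakharov~\cite{DVZ} proved that every Droms group has solvable $\SIP_2$, and they solved $\CIP_2$ on the inputs for which $H_1\cap H_2$ is finitely generated. This extended the case of $\ZZ^m\times\FF_r$, treated in~\cite{DV1}. For those particular groups, a formula for the rank of the intersection is given in~\cite{DV2}, and $\SIP_k$ is solved in~\cite{DRV}. Note that $\SIP_k$ is not a formal consequence of $\SIP_2$, since partial intersections may have infinite rank.

The algorithm of~\cite{DVZ} searches exhaustively through Tietze transformations and comes with no bound on its running time. We know of no later bound. More is known about cosets. Deciding whether two cosets meet is an instance of rational subset membership, which is solvable in Droms groups by Lohrey and Steinberg~\cite{LS}. Haase and Zetzsche~\cite{HZ} placed that problem in $\mathsf{NP}$ for a fixed Droms group, and in $\mathsf{NEXP}$ when the graph is part of the input. For the special case of subgroup membership, Ganardi, Majumdar and Zetzsche~\cite{GMZ} lowered these bounds to $\mathsf{P}$ and $\mathsf{EXP}$, respectively.

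\subsection{Results}

Input words are products of powers of generators, with exponents written in binary. Output words are compressed as straight-line programs (see Section~\ref{ss:alg}). We write $n$ for the size of the input, graph included, and $\omega$ for the clique number of the graph. All implied constants are absolute.

\begin{thm}\label{thm:main}
There is an algorithm which, given a Droms graph with group $G$, finitely generated subgroups $H_1,\dots,H_k\leq G$ and elements $g_1,\dots,g_k\in G$, where $k\geq 2$,
\begin{enumerate}
\item decides whether $H_1g_1\cap\dots\cap H_kg_k$ is empty, and returns one of its elements if it is not;
\item computes the rank $\kappa\in\mathbb{N}\cup\{\infty\}$ of $H_1\cap\dots\cap H_k$;
\item returns a basis of $H_1\cap\dots\cap H_k$, with its commutation graph, if $\kappa$ is finite.
\end{enumerate}
Tasks \textup{(i)} and \textup{(ii)} take time $k^{O(\omega)}n^{O(k)}$, and task \textup{(iii)} takes time $k^{O(\omega)}n^{O(k)}(\kappa+1)^{O(1)}$.
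\end{thm}

For two subgroups the bound is $2^{O(\omega)}n^{O(1)}$. So it is polynomial in each Droms group, with a degree that does not depend on the group. The factor involving $\kappa$ is needed in (iii), because $\kappa$ is exponential in $n$ in the opening example. We record two consequences. The negative half of the first is due to Mihailova~\cite{Mih} and Kazachkov~\cite{Kaz}.

\begin{cor}\label{cor:dich}
For a RAAG $G$ and a fixed $k\geq2$, the problem $\CIP_k(G)$ is solvable in polynomial time if $G$ is a Droms group, and unsolvable otherwise.
\end{cor}

\begin{cor}\label{cor:virt}
Fix $k\geq 2$ and a group $G$ with a Droms subgroup of finite index. On inputs given as ordinary words, $\CIP_k(G)$ and the decision part of $\SIP_k(G)$ are solvable in polynomial time. Generators of a finitely generated intersection are computable in time polynomial in its rank and the size of the input.
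\end{cor}

One would like the bound in Theorem~\ref{thm:main} to be polynomial in $\omega$ as well. This is impossible, already for two subgroups given by ordinary words.

\begin{thm}\label{thm:lower}
Let the Droms graph be part of the input.
\begin{enumerate}
\item For each $m$ there is an input of size $m^{O(1)}$, with $\omega\leq3m+8$, such that $H\cap K$ is infinite cyclic and every straight-line program for a nontrivial element of it has at least $2^m$ instructions. Hence, for $k=2$, the factor $2^{O(\omega)}$ in Theorem~\ref{thm:main} cannot be replaced by $2^{o(\omega)}$.
\item It is $\mathsf{NP}$-hard to decide whether $H\cap K$ is finitely generated. It is $\mathsf{NP}$-hard to decide whether $Hg\cap K$ is empty, even when $H\cap K=1$. Under the Exponential Time Hypothesis, neither question can be decided in time $2^{o(\omega/\log\omega)}n^{O(1)}$.
\end{enumerate}
\end{thm}

When the number of subgroups grows, we can identify the complexity class.

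\begin{thm}\label{thm:space}
The decision in Theorem~\ref{thm:main}\textup{(i)} and the rank in Theorem~\ref{thm:main}\textup{(ii)} can be computed in space $k^{O(\omega)}n^{O(1)}$. For a fixed Droms group $G$, with $k$ part of the input, deciding whether the cosets meet is $\mathsf{PSPACE}$-complete if $G$ is not abelian, and deciding whether the intersection is finitely generated is $\mathsf{PSPACE}$-complete if $G$ is not Howson.
\end{thm}

The proof of Theorem~\ref{thm:main} has two steps. The first determines which elements of the free-abelian subgroups spanned by cliques can be read between two vertices of an automaton. This is a saturation in a tree of groups, as in Kapovich--Weidmann--Myasnikov~\cite{KWM}, and it relies on linear Diophantine equations, as in~\cite{GMZ}. To prevent the numbers from growing, we keep only partitions of the vertex set from one round to the next, and recover everything else from a single linear system. The second step is a product construction, related to those of Ivanov~\cite{Iva} and~\cite{DVZ}. It carries cosets of integer lattices in place of generating sets, so it need not stop at a subgroup of infinite rank. Two gaps remain open.

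\begin{qst}
When the graph is part of the input, the two decision problems are $\mathsf{NP}$-hard and lie in $\mathsf{EXP}$. What is their exact complexity? Can the logarithm be removed from Theorem~\ref{thm:lower}(ii)?
\end{qst}

Section~\ref{sec:prel} fixes notation and reduces Theorem~\ref{thm:main} to three statements about automata. Section~\ref{sec:one} deals with one automaton, and Section~\ref{sec:several} with several. Theorems~\ref{thm:lower} and~\ref{thm:space} are proved in Section~\ref{sec:opt}.

\section{Preliminaries}\label{sec:prel}

\subsection{Algorithmic aspects}\label{ss:alg}

A \emph{straight-line program} (SLP) is a list of instructions, each of which names a generator, the inverse of an earlier entry, or the product of two earlier entries. An SLP with $s$ instructions defines words of length at most $2^s$. Raising an entry to the power $a$ costs $O(\log(|a|+2))$ instructions.

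A coset of a subgroup of $\ZZ^d$ is \emph{$R$-bounded}, where $R\geq1$, if it can be written as $c_0+\gen{c_1,\dots,c_s}$ with $\|c_j\|_\infty\leq R$ for all $j$. Every coset has a \emph{canonical form}, consisting of the Hermite basis of the subgroup and the reduced representative. For an $R$-bounded coset, this form has size polynomial in $d$ and $\log R$. Integer linear systems are solvable in polynomial time. The same holds for computing canonical forms, sums, intersections, projections and indices, and for writing a vector as an integer combination of given ones. See~\cite{KB} and~\cite[Chapter~5]{Sch}.

\begin{lem}\label{lem:graver}
Let $C\subseteq\ZZ^d$ be an $R$-bounded coset. The set of points of $C$ at which $k\geq 2$ prescribed coordinates are equal is empty or a $(4kR)^k$-bounded coset.
\end{lem}

\begin{proof}
We use the following bound from~\cite{EHK}. If $M$ is an integer matrix with $r$ rows and entries of absolute value at most $\delta$, then each integer solution of $Mx=0$ is a sum of integer solutions that lie in the same orthant as $x$ and have $\ell_1$-norm at most $(2r\delta+1)^r$.

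Write $C=c_0+\gen{c_1,\dots,c_s}$. The condition on $\sum_{j\geq0}x_jc_j$ is a homogeneous system with $r=k-1$ and $\delta=2R$. A solution with $x_0=1$ has a summand with $x_0=1$, and all summands of a solution with $x_0=0$ have $x_0=0$. These summands have $\ell_1$-norm at most $(4kR)^{k-1}$, and the lemma follows.
\end{proof}

\subsection{Droms groups}

Let $\Gamma$ be a Droms graph with group $G$. Each connected component of $\Gamma$ has a vertex adjacent to all its other vertices~\cite{Dro}. Choose one in each component, make the chosen vertices the children of a new root $\rho$, delete them, and repeat inside each component. In polynomial time this produces a rooted tree $\cT$ of height $\omega$ on the set $V\Gamma\cup\{\rho\}$. Write $u\prec v$ if $u$ is a proper ancestor of $v$, and $w^-$ for the parent of $w$. Two vertices of $\Gamma$ are adjacent exactly when they are comparable in $\cT$. For $v\in\cT$ and $w\in V\Gamma$, put
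\[
Z_v=\gen{u:\rho\prec u\preceq v},\qquad F_v=\gen{u:u\succ v},\qquad S_v=Z_v\times F_v,\qquad G_w=\gen{w}\times F_w .
\]
Then $Z_v$ is free-abelian of rank at most $\omega$, and $F_v$ is the free product of the groups $G_w$ over the children $w$ of $v$. For such a child, $S_w=Z_v\times G_w\leq S_v$. At the root, $Z_\rho=1$ and $F_\rho=G$. We write $|g|_u$ for the exponent sum of the generator $u$ in $g$.

Comparing presentations gives two splittings of $G$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} $G$ is the fundamental group of the tree of groups $\cT$, with vertex groups $Z_v$ and with the group $Z_{w^-}$ on the edge $\{w^-,w\}$.
\item\label{T2} For each $v$, the group $G$ is the amalgam, over the common subgroup $Z_v$, of the groups $S_w$ with $w^-=v$ and the group $\gen{u: u\not\succ v}$.
\end{enumerate}

The next lemma is the splitting used in~\cite[Section~3.1]{DVZ}.

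\begin{lem}\label{lem:split}
Let $J'\leq\gen{w}\times F_w$, and let $J$ be its projection to $F_w$. Then $J'\cong(J'\cap\gen{w})\times J$. Arbitrary lifts to $J'$ of a basis of $J$, together with a generator of $J'\cap\gen{w}$ if this group is nontrivial, form a basis of $J'$.
\end{lem}

\begin{proof}
The group $J$ is a PC-group, and lifts of commuting elements commute. So the lifts of a basis define a section $J\to J'$. The kernel of the projection is central.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $P=F(x_1,\dots,x_r)*P_1*\dots*P_s$ be torsion-free, and let $\psi\colon P\to Q$ be an epimorphism onto an abelian group. Put $J=\ker\psi$, $Q_j=\psi(P_j)$ and $J_j=J\cap P_j$.
\begin{enumerate}
\item $J$ is the free product of a free group of some rank $f$ and, for each $j$, of $[Q:Q_j]$ conjugates of $J_j$. If $Q$ is finite, then
\[
f=1+(r+s-1)|Q|-\sum_j[Q:Q_j].
\]
If $Q$ is infinite, then $f=0$ when $r+\#\{j:Q_j\neq0\}=1$, and $f=\infty$ otherwise.
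\item If all the $P_j$ are nontrivial, $r+s\geq2$, and $J$ is finitely generated, then $Q$ is finite and $(r+s)|Q|\leq2\rk J$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Regard $P$ as a graph of groups in which one vertex, with trivial group, carries $r$ loops and is joined to $s$ vertices with groups $P_j$. The quotient $\cY$ of the Bass--Serre tree by $J$ has vertex set $Q\sqcup\bigsqcup_jQ/Q_j$. Each $a\in Q$ contributes edges from $a$ to the vertices $a+\psi(x_i)$ and $a+Q_j$. The structure theorem~\cite[I.5.4]{Ser} gives the decomposition, with $f$ the first Betti number of $\cY$. For finite $Q$, count vertices and edges.

Let $Q$ be infinite. If exactly one of the groups $\gen{x_i}$, $Q_j$ is nontrivial, then $\cY$ is a line or a star with pendant edges attached, so $f=0$. Otherwise, the commutator of nontrivial elements from two of these groups spells a reduced closed path in $\cY$. Since $Q$ acts freely on the edges, this path has infinitely many edge-disjoint translates, and $f=\infty$.

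(ii) If $Q$ were infinite, we would have $f=0$, hence $Q_j=0$ for some $j$. Then $J$ would have infinitely many free factors isomorphic to $P_j$, which is impossible. So $Q$ is finite and each $J_j$ is nontrivial. By Grushko's theorem, $\rk J\geq f+\sum_j[Q:Q_j]=1+(r+s-1)|Q|$.
\end{proof}

\subsection{Automata}

An \emph{automaton} $A$ is a finite directed graph in which each arc is labelled by a power $u^a$ of a generator of $G$. Arcs may be crossed backwards, reading the inverse label. We write $A(p,q)\subseteq G$ for the set of elements read along walks from $p$ to $q$. It is empty or a right coset of the subgroup $A(p,p)$. Since $Z_v$ is central in $S_v$,
\begin{equation}\label{eq:transport}
A(p,q)\cap S_v\neq\varnothing\quad\Longrightarrow\quad A(p,p)\cap Z_v=A(q,q)\cap Z_v .
\end{equation}

\begin{lem}\label{lem:cut}
Let $z\in Z_v$, and let $g=g_1\cdots g_r$, with $r\geq1$, be a normal form in the free product $F_v$ of the groups $G_w$. If $zg\in A(p,q)$, then there are vertices $p=p_0,p_1,\dots,p_r=q$ and elements $z_j\in Z_v$ such that $z_jg_j\in A(p_{j-1},p_j)$ and $z_1\cdots z_r=z$.
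\end{lem}

\begin{proof}
Consider the Bass--Serre tree of~\ref{T2}. Its vertices are the cosets of $Z_v$ and the cosets of the factors, and its edges are given by inclusion. Each arc label lies in a factor. Hence a walk reading $zg$ determines a path in the tree from $Z_v$ to $gZ_v$, and every coset of $Z_v$ on this path contains the element read by some initial segment of the walk. The path visits the vertices $g_1\cdots g_jZ_v$ in order, because they lie on the geodesic. Cut the walk at the corresponding places.
\end{proof}

\subsection{Proof of the main result}

In the next three theorems the input consists of $\Gamma$ and the automata, and has size $n$.

\begin{thm}\label{thm:one}
In time $n^{O(1)}$ one can determine, for all $v\in\cT$ and all vertices $p,q$ of an automaton $A$, whether $A(p,q)\cap Z_v$ is empty, and compute its canonical form if it is not.
\end{thm}

\begin{thm}\label{thm:cosets}
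Given automata $A_1,\dots,A_k$, with $k\geq2$, and vertices $p_i,q_i$ of $A_i$, one can decide whether $\bigcap_iA_i(p_i,q_i)$ is empty, and return an element if it is not, in time $k^{O(\omega)}n^{O(k)}$.
\end{thm}

\begin{thm}\label{thm:rank}
The rank $\kappa$ of $\bigcap_iA_i(p_i,p_i)$ is computable in time $k^{O(\omega)}n^{O(k)}$. If it is finite, a basis and its commutation graph are computable in time $k^{O(\omega)}n^{O(k)}(\kappa+1)^{O(1)}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A_i$ consist of a vertex $p_i$, a cycle at $p_i$ spelling each generator of $H_i$, and a path from $p_i$ to a vertex $q_i$ spelling $g_i$. Then $A_i(p_i,p_i)=H_i$ and $A_i(p_i,q_i)=H_ig_i$. Apply Theorems~\ref{thm:cosets} and~\ref{thm:rank}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
A RAAG which is not a Droms group contains $\FF_2\times\FF_2$ or the RAAG of the path on four vertices. The former has a finitely generated subgroup with unsolvable membership problem~\cite{Mih}. The latter has finitely generated subgroups $H,K$ such that membership in $HK$ is unsolvable~\cite[Theorem~1.4]{Kaz}. Since $g\in HK$ if and only if $Hg\cap K\neq\varnothing$, the coset problem is unsolvable in both cases. The Droms case is Theorem~\ref{thm:main}(i).
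\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:virt}]
Let $G'$ be the Droms subgroup, and let $s$ range over a right transversal. Reidemeister--Schreier rewriting gives, in polynomial time, generators of $H_i'=H_i\cap G'$ as words in a basis of $G'$. It also shows that $H_ig_i\cap G's$ is empty, or writes it as $H_i'g_{i,s}s$ with $g_{i,s}\in G'$. So $\CIP_k(G)$ reduces to one instance of $\CIP_k(G')$ for each $s$.

The group $I'=\bigcap_i H_i'$ has index at most $[G:G']$ in $I=\bigcap_i H_i$. Hence $I$ is finitely generated if and only if $I'$ is, and $\rk I'\leq[G:G']\rk I$. A basis of $I'$ and one element of each nonempty set $I\cap G's$ generate $I$.
\end{proof}

\section{The case of one subgroup}\label{sec:one}

In this section we prove Theorem~\ref{thm:one}. Fix an automaton $A$ with vertex set $V$.

\subsection{Preparation}

\begin{defn}
A \emph{system of partitions} is a family $(\sim_v)_{v\in\cT}$ of equivalence relations on $V$ with the following properties.
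\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} If $p\sim_vq$ and $v\preceq w$, then $p\sim_wq$.
\item\label{S2} If an arc from $p$ to $q$ has label $u^a$, then $p\sim_uq$.
\item\label{S3} If $p\sim_vq$, then $A(p,q)\cap Z_v\neq\varnothing$.
\end{enumerate}
\end{defn}

Fix such a system, and let $\approx_v$ be the equivalence relation generated by the relations $\sim_u$ with $u\succeq v$. For these $u$ we have $Z_u\leq S_v$. Therefore $p\approx_vq$ implies that $A(p,q)$ meets $S_v$.

Consider the free-abelian group which has, for each $u\neq\rho$, one basis element for each class of $\sim_{u^-}$ and one for each class of $\approx_u$. Denote by $[u,p]$ and $\{u,p\}$, respectively, those that correspond to the classes of $p$. A \emph{triple of type $v$} is a triple $(p,z,q)$ with $p\sim_vq$ and $z\in Z_v$. It is \emph{realized} if $z\in A(p,q)$. Define
\[
\lambda_v(p,z,q)=\sum_{\rho\prec u\preceq v}\Bigl([u,q]-[u,p]+|z|_u\,\{u,p\}\Bigr).
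\]
Since $p\approx_vq$ implies $p\approx_uq$ for all $u\preceq v$, the following rules are immediate.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} For triples of type $v$, we have $\lambda_v(p,z,q)+\lambda_v(q,z',q')=\lambda_v(p,zz',q')$. In particular, $\lambda_v(q,z^{-1},p)=-\lambda_v(p,z,q)$.
\item\label{L2} A triple of type $w^-$ is also of type $w$, and $\lambda_w$ and $\lambda_{w^-}$ agree on it.
\item\label{L3} If $p\approx_vq$, then $\lambda_v(p,z,p)=\lambda_v(q,z,q)$. By~\eqref{eq:transport}, if one of these two triples is realized then so is the other.
\end{enumerate}
By~\ref{S2}, each arc is a realized triple $(p,u^a,q)$ of type $u$. Let $\Lambda$ be the subgroup generated by the values $\lambda_u(p,u^a,q)$ of the arcs. The key point is that the linear condition of lying in $\Lambda$ guarantees the existence of a walk.

\begin{lem}\label{lem:sound}
If $(p,z,q)$ has type $v$ and $\lambda_v(p,z,q)\in\Lambda$, then $z\in A(p,q)$.
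\end{lem}

\begin{proof}
We prove this under the weaker assumption that $\lambda_v(p,z,q)$ is a sum of values of realized triples. By~\ref{S3} there is $z_0\in A(p,q)\cap Z_v$. Adding $\lambda_v(q,z_0^{-1},p)$, we reduce to the case $q=p$. So suppose that
\begin{equation}\label{eq:sum}
\lambda_v(p,z,p)=\sum_i\lambda_{v_i}(p_i,z_i,q_i),
\end{equation}
where all triples on the right are realized. Let $U$ be a subtree of $\cT$ containing $\rho$, $v$ and all the $v_i$. We argue by induction on $|U|$. If $U=\{\rho\}$, then $z=1$ and we are done. Otherwise let $w\neq\rho$ be a leaf of $U$. Only terms of type $w$ can involve the basis elements $[w,\cdot]$ and $\{w,\cdot\}$.

The left side of~\eqref{eq:sum} does not involve any $[w,\cdot]$. Hence each class of $\sim_{w^-}$ contains as many initial vertices as terminal vertices of the terms of type $w$ on the right. So there is a permutation $\sigma$ of these terms with $q_i\sim_{w^-}p_{\sigma(i)}$. Use~\ref{S3} to choose $y_i\in A(q_i,p_{\sigma(i)})\cap Z_{w^-}$, and add to the right side the expressions
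\[
\lambda_w(q_i,y_i,p_{\sigma(i)})+\lambda_{w^-}(p_{\sigma(i)},y_i^{-1},q_i).
\]
They vanish by~\ref{L1} and~\ref{L2}. Now the terms of type $w$ can be multiplied along the cycles of $\sigma$, which turns them into realized triples with equal endpoints. By~\ref{L3} and~\ref{L1}, we can further merge them into a single realized triple $(p_X,z_X,p_X)$ for each class $X$ of $\approx_w$. We take $p_X=p$ if $p\in X$, and $z_X=1$ if $X$ carries no term.

Compare the coefficients of $\{w,p_X\}$. If $v=w$ and $p\in X$, we get $|z_X|_w=|z|_w$. In every other case $|z_X|_w=0$, so the triple has type $w^-$, with the same value by~\ref{L2}. If $v\neq w$, we have eliminated $w$, and the induction hypothesis applies. If $v=w$, move the triple of the class $X$ of $p$ to the left side. That side becomes $\lambda_{w^-}(p,zz_X^{-1},p)$. By induction $zz_X^{-1}\in A(p,p)$, and therefore $z\in A(p,p)$.
\end{proof}

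\begin{defn}
A \emph{defect} of the system is a triple $(p,z,q)$ of some type $w\neq\rho$ such that $z\in Z_{w^-}$ and $\lambda_w(p,z,q)\in\Lambda$, but $p\not\sim_{w^-}q$.
\end{defn}

\begin{lem}\label{lem:complete}
If the system has no defect, then $A(p,q)\cap Z_v$ is empty when $p\not\sim_vq$, and equals $\{z\in Z_v:\lambda_v(p,z,q)\in\Lambda\}$ when $p\sim_vq$.
\end{lem}

\begin{proof}
Call a triple \emph{$v$-good} if it has type $v$ and its $\lambda_v$-value lies in $\Lambda$. By Lemma~\ref{lem:sound}, it suffices to show that $(p,z,q)$ is $v$-good whenever $z\in A(p,q)\cap Z_v$.

A product of consecutive $v$-good triples is $v$-good. The triple $(p,1,p)$ is $v$-good for every $v$, and an arc with label $u^a$ is $u$-good in either direction. Moreover, if $v,v'$ are adjacent in $\cT$, then a triple whose middle entry lies in $Z_v\cap Z_{v'}$ is $v$-good if and only if it is $v'$-good. This follows from~\ref{L2} and the absence of defects.

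Take a walk from $p$ to $q$ reading $z\in Z_v$. By inserting trivial triples and multiplying neighbours of the same type, we write $(p,z,q)$ as a product of consecutive triples $(p_i,z_i,p_{i+1})$, $0\leq i\leq r$, where the $i$th triple is $v_i$-good and $v=v_0,v_1,\dots,v_r=v$ is an edge path in $\cT$. Choose such an expression with $r$ minimal, and suppose that $r>0$. Since $z_0\cdots z_r\in Z_v$, the normal form theorem~\cite[I.5.2]{Ser} for the splitting~\ref{T1} gives an index $0<i<r$ with $v_{i-1}=v_{i+1}$ and $z_i\in Z_{v_i}\cap Z_{v_{i+1}}$. The $i$th triple is then $v_{i+1}$-good, and it can be merged with its two neighbours. This contradicts minimality, so $r=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}

\begin{proof}
Start with the system in which $p\sim_vq$ means that $p$ and $q$ are joined by a walk using only generators $u\preceq v$. For given $p,q,w$, the existence of a defect $(p,z,q)$ of type $w$ is an integer linear system. Its unknowns are the exponents of $z$ and one coefficient for each arc. The system has polynomial size, since its entries are $0$, $\pm1$ and exponents from the input.

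If there is such a defect, then $A(p,q)$ meets $Z_{w^-}$ by Lemma~\ref{lem:sound}. Merge the classes of $p$ and $q$ in $\sim_u$ for all $u\succeq w^-$. The result is again a system of partitions, and we start a new round. Only the partitions are kept between rounds, and there are at most $|V|\cdot|\cT|$ rounds. When no defect is left, Lemma~\ref{lem:complete} describes each nonempty set $A(p,q)\cap Z_v$ as a projection of the solution set of a linear system of polynomial size.
\end{proof}

\section{The case of several subgroups}\label{sec:several}

Fix automata $A_1,\dots,A_k$, and let $\Pi$ be the product of their vertex sets, so that $|\Pi|\leq n^k$. Its elements are written $\bp=(p_1,\dots,p_k)$. We use additive notation in $Z_v^k$, which is free-abelian of rank at most $k\omega\leq n^2$.

\subsection{Intersections of cosets}

\begin{defn}
A \emph{$v$-arrow} from $\bp$ to $\bq$ is a pair $(\bz,g)\in Z_v^k\times F_v$ such that $z_ig\in A_i(p_i,q_i)$ for all $i$. We call $\bz$ its \emph{weight} and $g$ its \emph{value}. The arrow is \emph{elementary} if $g=1$, or $g\in G_w$ for some child $w$ of $v$.
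\end{defn}

The $v$-arrows form a groupoid, with product $(\bz,g)(\bz',g')=(\bz+\bz',gg')$. The values of the $\rho$-arrows from $\bp$ to $\bq$ are exactly the elements of $\bigcap_iA_i(p_i,q_i)$. Among the $v$-arrows from $\bp$ to $\bq$, let
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item $D_v(\bp,\bq)$ be the set of weights of all arrows;
\item $L_v(\bp,\bq)$ be the set of weights of the arrows with value $1$;
\item $E_w(\bp,\bq)$, for a child $w$ of $v$, be the set of weights of the arrows with value in $G_w$.
\end{itemize}
Each of these sets is empty or a coset of the corresponding subgroup at $(\bp,\bp)$. They satisfy three relations. First,
\begin{equation}\label{eq:L}
L_v(\bp,\bq)=\prod_i\bigl(A_i(p_i,q_i)\cap Z_v\bigr).
\end{equation}
Second, for $g\in F_w$, the pair $(\bz,w^eg)$ is a $w^-$-arrow if and only if $((z_iw^e)_i,g)$ is a $w$-arrow. Hence
\begin{equation}\label{eq:E}
E_w(\bp,\bq)=\bigl\{\bz\in Z_{w^-}^k:(z_1w^e,\dots,z_kw^e)\in D_w(\bp,\bq)\text{ for some }e\in\ZZ\bigr\}.
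\end{equation}
Third, apply Lemma~\ref{lem:cut} in each $A_i$. It shows that a $v$-arrow with value $g\neq1$ is a product of elementary $v$-arrows whose values are the syllables of $g$.

We restate the third relation in terms of a graph $\Sigma_v$ with vertex set $\Pi$. Write each nonempty set $L_v(\bp,\bq)$ or $E_w(\bp,\bq)$, with $w^-=v$, in the form $c_0+\gen{c_1,\dots,c_s}$. For each of them, draw an edge of weight $c_0$ from $\bp$ to $\bq$, and loops of weights $c_1,\dots,c_s$ at $\bp$. Edges may be crossed backwards with the opposite weight. Whichever expressions are chosen,
\begin{equation}\label{eq:D}
D_v(\bp,\bq)=\{\text{weights of walks from $\bp$ to $\bq$ in $\Sigma_v$}\}.
\end{equation}
A spanning tree of the component of $\bp$ therefore gives a representative of $D_v(\bp,\bq)$, and generators of $D_v(\bp,\bp)$, as weights of walks of length less than $|\Pi|$ and $2|\Pi|$, respectively.

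\begin{lem}\label{lem:size}
All nonempty sets $L_v(\bp,\bq)$, $E_w(\bp,\bq)$ and $D_v(\bp,\bq)$ are $R$-bounded for some $R$ with $\log R\leq k^{\omega}n^{O(1)}$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:one} and~\eqref{eq:L}, the sets $L_v$ are $R_0$-bounded with $\log R_0\leq n^{O(1)}$. If the sets $D_w$ are $R_w$-bounded, then the sets $E_w$ are $(4kR_w)^k$-bounded, by~\eqref{eq:E} and Lemma~\ref{lem:graver}. By~\eqref{eq:D}, the sets $D_v$ are then $R_v$-bounded for
\[
R_v=2|\Pi|\max\bigl(\{R_0\}\cup\{(4kR_w)^k:w^-=v\}\bigr).
\]
Thus $\log R_v\leq k\max_w\log R_w+n^{O(1)}$, where the maximum is $0$ if $v$ is a leaf. The tree $\cT$ has height $\omega$, and $k\geq2$.
\end{proof}

\subsection{Intersections of subgroups}\label{ss:sub}

Put $I(\bp)=\bigcap_iA_i(p_i,p_i)$, and let $J_v(\bp)$ be the projection of $I(\bp)\cap S_v$ to $F_v$. The group we are looking for is $J_\rho(\bp)=I(\bp)$. Let $P_v(\bp)\leq F_v$ be the group of values of the $v$-arrows from $\bp$ to itself. We first decompose $P_v(\bp)$, and then find $J_v(\bp)$ inside it as a kernel.

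Fix $v$ and $\bp$, and let $C$ be the set of tuples $\bq$ with $D_v(\bp,\bq)\neq\varnothing$. Define a bipartite graph $\cX$ as follows. Its \emph{primary} vertices are the classes of $C$ for the equivalence relation $L_v(\bq,\bq')\neq\varnothing$. Its \emph{secondary} vertices are the pairs formed by a child $w$ of $v$ and a class of $C$ for the equivalence relation $E_w(\bq,\bq')\neq\varnothing$. A primary vertex is joined to each secondary vertex whose class contains it.

Choose a tuple in the class of each vertex, taking $\bp$ for its own primary class. Label each edge at a secondary vertex $(w,\cdot)$ by a $v$-arrow between the two chosen tuples, with value in $G_w$. Fix a spanning tree of $\cX$. Let $x_1,\dots,x_r$ be the values read along the fundamental cycles based at $\bp$. List the secondary vertices as $(w_j,\bq_j)$ for $1\leq j\leq s$, where $\bq_j$ is the chosen tuple, and let $c_j$ be the value read along the tree from $\bp$ to $(w_j,\bq_j)$.

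\begin{lem}\label{lem:kurosh}
We have $P_v(\bp)=F(x_1,\dots,x_r)*P_1*\dots*P_s$, where $P_j=c_j\bigl(P_v(\bq_j)\cap G_{w_j}\bigr)c_j^{-1}$.
\end{lem}

\begin{proof}
Put $P=P_v(\bp)$. The Bass--Serre tree of the free product $F_v$ has as vertices the elements $g\in F_v$ and the cosets $gG_w$, and as edges the pairs $(g,gG_w)$. Call $g$ \emph{readable} if it is the value of a $v$-arrow starting at $\bp$. By Lemma~\ref{lem:cut}, every prefix of the normal form of a readable element is readable. So the readable elements and the edges at them form a $P$-invariant subtree $T$.

Let $g$ and $g'$ be the values of arrows from $\bp$ to $\bq$ and to $\bq'$. For $y\in F_v$,
\[
gyg'^{-1}\in P\iff y\text{ is the value of a $v$-arrow from $\bq$ to $\bq'$}.
\]
Taking $y=1$, we see that $g$ and $g'$ are in the same $P$-orbit if and only if $L_v(\bq,\bq')\neq\varnothing$. Letting $y$ range over $G_w$, we see that $gG_w$ and $g'G_w$ are in the same orbit if and only if $E_w(\bq,\bq')\neq\varnothing$, and that the stabilizer of $gG_w$ is $g(P_v(\bq)\cap G_w)g^{-1}$. Hence $P\backslash T=\cX$. Edge stabilizers are trivial, and the labels lift the spanning tree of $\cX$ to $T$. The structure theorem~\cite[I.5.4]{Ser} gives the result.
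\end{proof}

Let $\Delta$ be the diagonal of $Z_v^k$, and let $L=L_v(\bp,\bp)$. By~\eqref{eq:transport}, $L=L_v(\bq,\bq)$ for every $\bq\in C$. The value of an arrow from $\bp$ to itself determines its weight modulo $L$. So the weight defines an epimorphism
\[
\psi\colon P_v(\bp)\longrightarrow Q=\bigl(D_v(\bp,\bp)+\Delta\bigr)/(L+\Delta).
\]
An element $g$ lies in $\ker\psi$ exactly when some arrow from $\bp$ to itself has value $g$ and a diagonal weight $(z,\dots,z)$, that is, when $zg\in I(\bp)$ for some $z\in Z_v$. Thus $\ker\psi=J_v(\bp)$. Conjugating by an arrow does not change weights, so in the notation of Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:Qj}
Q_j=\bigl(E_{w_j}(\bq_j,\bq_j)+\Delta\bigr)/(L+\Delta),\qquad J_j=c_j\bigl(J_v(\bq_j)\cap G_{w_j}\bigr)c_j^{-1}.
\end{equation}

For a child $w$ of $v$, the group $J_v(\bq)\cap G_w$ is the projection of $I(\bq)\cap S_w$ to $G_w=\gen{w}\times F_w$. Its projection to $F_w$ is $J_w(\bq)$. Its intersection with $\gen{w}$ consists of the powers $w^{|z|_w}$ with $z\in I(\bq)\cap Z_w$. Put $\varepsilon_w(\bq)=1$ if this intersection is nontrivial, and $\varepsilon_w(\bq)=0$ otherwise. Lemma~\ref{lem:split} gives
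\begin{equation}\label{eq:central}
J_v(\bq)\cap G_w\cong\ZZ^{\varepsilon_w(\bq)}\times J_w(\bq).
\end{equation}
The rank of PC-groups is additive under free and direct products. So Lemma~\ref{lem:kernel}(i) yields
\begin{equation}\label{eq:rank}
\rk J_v(\bp)=f+\sum_{j=1}^s\,[Q:Q_j]\,\bigl(\varepsilon_{w_j}(\bq_j)+\rk J_{w_j}(\bq_j)\bigr),
\end{equation}
with $f$ as in that lemma and with the convention $\infty\cdot0=0$.

\subsection{Proofs of Theorems~\ref{thm:cosets} and~\ref{thm:rank}}

\begin{proof}[Proof of Theorem~\ref{thm:cosets}]
Compute all the sets $L_v$ from Theorem~\ref{thm:one} and~\eqref{eq:L}. Then traverse $\cT$ from the leaves to the root. At $v$, compute the sets $E_w$ for its children from~\eqref{eq:E}, and then the sets $D_v$ from a spanning forest of $\Sigma_v$. Every set is stored in canonical form, which has size $k^{O(\omega)}n^{O(1)}$ by Lemma~\ref{lem:size}. There are $n^{O(k)}$ sets, so the total time is $k^{O(\omega)}n^{O(k)}$.

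With each vector of a canonical form we also record the value of an arrow having that weight, as an entry of one common SLP. For $L_v$ this value is $1$. Every later vector is obtained from stored ones by an integer combination that we can compute, followed in~\eqref{eq:E} by the removal of $w^e$. Its value is the corresponding product of powers of recorded values, multiplied by $w^e$ in the case of~\eqref{eq:E}. The number of instructions added for one vector is $k^{O(\omega)}n^{O(k)}$, so the time bound is unchanged.

Finally, $\bigcap_iA_i(p_i,q_i)$ is nonempty exactly when $D_\rho(\bp,\bq)$ is, and then the value recorded with the representative of $D_\rho(\bp,\bq)$ belongs to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Compute the tables of the previous proof. They give, for each pair $(v,\bp)$, the graph $\cX$ with its labels, the groups $Q$ and $Q_j$, and the numbers $\varepsilon_w$. Evaluate~\eqref{eq:rank} for all pairs, from the leaves to the root. The orders $|Q|$ and the indices $[Q:Q_j]$ are indices of $R$-bounded lattices in one another, with $R$ as in Lemma~\ref{lem:size}. When finite, they have $k^{O(\omega)}n^{O(1)}$ digits. Each level of $\cT$ adds at most $k^{O(\omega)}n^{O(1)}$ digits to a finite rank. This proves the first assertion.

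Suppose that $\kappa$ is finite. Call a pair \emph{relevant} if it is reached from the initial pair $(\rho,\bp)$ by steps $(v,\bq)\to(w_j,\bq_j)$ in~\eqref{eq:rank}. All indices $[Q:Q_j]$ are at least $1$, so $\rk J_v(\bq)\leq\kappa$ for every relevant pair. Working from the leaves to the root, we compute for each relevant pair $(v,\bq)$ a list of elements of $I(\bq)\cap S_v$ that projects to a basis of $J_v(\bq)$. At the root this list is the required basis.

First, take the list for $(w_j,\bq_j)$. If $\varepsilon_{w_j}(\bq_j)=1$, append an element of $I(\bq_j)\cap Z_{w_j}$ with least positive exponent in $w_j$. By Lemma~\ref{lem:split}, the new list projects to a basis of $J_v(\bq_j)\cap G_{w_j}$.

Next, discard the trivial factors $P_j$ of $P_v(\bq)$. They are recognized by the conditions $Q_j=0$ and $\rk J_j=0$. If now $r+s\leq1$, then $J_v(\bq)$ is trivial, or generated by $x_1^{|Q|}$, or equal to $J_1$. If $r+s\geq2$, then by Lemma~\ref{lem:kernel}(ii) the graph $\cY$ from the proof of that lemma has at most $2\kappa$ edges, and we construct it explicitly. Label the edge from $a$ to $a+\psi(x_i)$ by $x_i$. Choose a point $b$ in each coset of $Q_j$, and label the edge from the vertex $b+Q_j$ to its neighbour $a$ by an element of $P_j$ with image $a-b$. Such an element, with a weight for it, is found by linear algebra from the values recorded for $E_{w_j}(\bq_j,\bq_j)$. The labels along a spanning tree of $\cY$ and along its fundamental cycles are the conjugators and the free generators in Lemma~\ref{lem:kernel}(i).

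In all cases we obtain a basis of $J_v(\bq)$, together with its commutation graph. It remains to lift its elements to $I(\bq)\cap S_v$. They are of two kinds.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item A free generator $g$ comes with a weight $\bz\in L+\Delta$. Write $\bz=\mathbf{l}+(z,\dots,z)$ with $\mathbf{l}\in L$. Then $zg\in I(\bq)$.
\item Any other basis element is the projection of $chc^{-1}$, where $c$ is the value of a $v$-arrow from $\bq$ to $\bq_j$, and $h\in I(\bq_j)\cap S_v$ belongs to a list constructed above. Since $Z_v$ is central in $S_v$, we have $chc^{-1}\in I(\bq)$.
\end{itemize}
Each of the $n^{O(k)}$ relevant pairs is treated once, at a cost of $k^{O(\omega)}n^{O(k)}(\kappa+1)^{O(1)}$.
\end{proof}

\section{Optimality}\label{sec:opt}

For Theorem~\ref{thm:lower}, we show that the intersection of two subgroups can evaluate an arithmetic circuit. The device we use is a reversible version of the integer counter systems with nested zero tests studied in~\cite{HZ}.

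\subsection{Counter graphs}

A \emph{counter graph} with counters $t_1,\dots,t_m$ is a finite directed graph in which each edge $e$ has a \emph{level} $i\in\{1,\dots,m\}$ and a \emph{weight} $\wt(e)=\sum_{j\geq i}\wt_j(e)\,t_j$, with integer coefficients. Weights extend additively to the fundamental groupoid, whose elements we identify with reduced paths. Let $\cW_0$ consist of the trivial paths. Let $\cW_i$ consist of the paths $\gamma$ with $\wt_i(\gamma)=0$ in the groupoid generated by $\cW_{i-1}$ and the edges of level $i$. We describe the passage from $\cW_{i-1}$ to $\cW_i$ as \emph{adding} these edges and then \emph{testing} the counter $t_i$.

Take a letter $x_e$ for each edge, and let $X_i$ be the set of letters of level $i$. Define
\[
B_0=1,\qquad B_i=\gen{t_i}\times\bigl(B_{i-1}*F(X_i)\bigr).
\]
Then $B_m$ is a Droms group with $\omega\leq m+1$. Let $K\leq B_m$ be the free subgroup generated by all the $x_e$. The rule $\theta(e)=x_e\prod_jt_j^{\wt_j(e)}$ defines a homomorphism from the fundamental groupoid to $B_m$. It is injective on each vertex group, as one sees by killing the $t_j$.

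\begin{lem}\label{lem:counter}
A reduced path $\gamma$ belongs to $\cW_m$ if and only if $\theta(\gamma)\in K$.
\end{lem}

\begin{proof}
Let $\gamma$ have edges of level at most $i$, and let $\theta_i(\gamma)\in B_i$ be obtained from $\theta(\gamma)$ by deleting the $t_j$ with $j>i$. Put $K_i=F(X_1\cup\dots\cup X_i)$. We prove by induction on $i$ that $\gamma\in\cW_i$ if and only if $\theta_i(\gamma)\in K_i$. The case $i=0$ is trivial.

Let $\gamma_1,\dots,\gamma_l$ be the maximal nontrivial subpaths of $\gamma$ with edges of level less than $i$. Then $\theta_i(\gamma)=t_i^{\wt_i(\gamma)}y$, where $y\in B_{i-1}*F(X_i)$ is an alternating product of the elements $\theta_{i-1}(\gamma_j)$ and of nonempty reduced words in $X_i$. Killing the counters shows that $\theta_{i-1}(\gamma_j)\neq1$, so this product is a normal form. Hence $\theta_i(\gamma)\in K_{i-1}*F(X_i)$ if and only if $\wt_i(\gamma)=0$ and $\theta_{i-1}(\gamma_j)\in K_{i-1}$ for all $j$. By induction, this means that $\wt_i(\gamma)=0$ and every $\gamma_j$ lies in $\cW_{i-1}$. That is the condition for $\gamma\in\cW_i$.
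\end{proof}

Let $p,q$ be vertices in the same component of the graph. Let $H$ be the image under $\theta$ of the fundamental group at $p$, and let $g$ be the image of a path from $p$ to $q$. A spanning tree gives generators of $H$, and the lemma gives
\begin{equation}\label{eq:counter}
H\cap K\cong\cW_m(p,p),\qquad\qquad Hg\cap K\neq\varnothing\iff\cW_m(p,q)\neq\varnothing .
\end{equation}

\subsection{Arithmetic circuits}

We build counter graphs step by step. A \emph{register} is a pair of vertices $(p,q)$ such that the current groupoid contains exactly one path from $p$ to $q$. The weight of this path is the \emph{content} of the register. The registers in use at any moment will lie in different components of the current groupoid. So they can be operated on simultaneously, and a test does not disturb a register whose content does not involve the tested counter. A new edge between new vertices is a register. We use three further operations.

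\smallskip\noindent
\emph{Sum.} Given registers $(p,q)$ and $(p',q')$, add an edge of weight $0$ from $q$ to $p'$. Then $(p,q')$ is a register, and its content is the sum of the two contents.

\smallskip\noindent
\emph{Copy.} Let $(p,q)$ be a register, and let $y$ be a counter that has not been used so far. For $1\leq j\leq h$, add new vertices $p_j,q_j$, an edge of weight $jy$ from $p_j$ to $p$, and an edge of weight $-jy$ from $q$ to $q_j$. After testing $y$, the pairs $(p_j,q_j)$ are registers in different components, each with the content of $(p,q)$.

\smallskip\noindent
\emph{Substitution.} Let $(p,q)$ have content $ay$, where $y$ is a counter and $a\in\ZZ$. Attach at $q$ a cycle of weight $\bc-by$, where $b\neq0$ and $\bc$ does not involve $y$. The cycle may be a single new edge. It may also be made from a second register $(p',q')$, by adding a closing edge from $q'$ to $p'$ and an edge of weight $0$ from $q$ to $p'$. In either case the vertex group becomes infinite cyclic, and the paths from $p$ to $q$ are indexed by $j\in\ZZ$, with weights $ay+j(\bc-by)$. After testing $y$, the groups at $p$ and $q$ are trivial. If $b\mid a$, then $(p,q)$ is a register with content $(a/b)\bc$. If $b\nmid a$, then $p$ and $q$ lie in different components.

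\smallskip
An \emph{arithmetic circuit} computes integers from the constant $1$, placed at depth $1$, by binary gates $+$, $-$ and $\times$.

\begin{lem}\label{lem:circuit}
Given a circuit of depth $d$, some of its gates, with values $a_1,\dots,a_h$, and combinations $\bc_1,\dots,\bc_h$ of further counters, one can construct in polynomial time a counter graph which, after $3d$ tests, has registers in different components with contents $a_1\bc_1,\dots,a_h\bc_h$.
\end{lem}

\begin{proof}
For each depth $l=1,\dots,d$ we use three counters $y_l',y_l'',y_l$, tested in this order. Before stage $l$, every gate of depth $l>1$ will have two registers of its own. Their contents are $ay_l$ and $\pm a'y_l$ if the gate computes $a\pm a'$, and they are $ay_l'$ and $a'y_l$ if it computes $aa'$.

Stage $l$ goes as follows. For a constant gate, create an edge of weight $y_l$. For a gate $\pm$, apply the sum operation. For a product gate, close the second register with an edge of weight $-y_l'$, and attach the resulting cycle, of weight $a'y_l-y_l'$, to the first register. Test $y_l'$. Now each gate of depth $l$ has a register whose content is its value times $y_l$.

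Using the counter $y_l''$, copy each of these registers once for every use of the gate as an operand or as an output. To each copy attach a one-edge cycle of weight $\bc-y_l$. Here $\bc$ is the vector required by that use: $\pm y_{l'}$ or $y'_{l'}$ for a gate of depth $l'>l$, and $\bc_j$ for the $j$th output. Testing $y_l$ leaves the registers needed later.
\end{proof}

The last ingredient is an argument of Plaisted~\cite{Pla}. We include it in order to control the depth.

\begin{lem}\label{lem:plaisted}
From a $3$-CNF formula in $m\geq2$ variables one can compute, in polynomial time, a circuit of depth $O(m\log m)$ with outputs $a$ and $b\neq0$ such that the formula is unsatisfiable if and only if $b\mid a$.
\end{lem}

\begin{proof}
Delete repeated and tautological clauses. Attach the first $m$ odd primes to the variables, and let $M$ be their product, so that $\log M=O(m\log m)$. A divisor $d$ of $M$ encodes the assignment in which a variable is true when its prime divides $d$. We have $M^M-1=\prod_{d\mid M}\Phi_d(M)$, where $\Phi_d$ is the cyclotomic polynomial. These factors are greater than $1$. They are pairwise coprime, because a prime dividing $M^M-1$ does not divide $M$, so that $X^M-1$ has no repeated root modulo that prime.

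For a clause, let $\alpha$ and $\beta$ be the products of the primes of its negative and positive literals, respectively. Then $d$ falsifies the clause exactly when $\alpha\mid d$ and $\gcd(d,\beta)=1$. With $\mu$ the M\"obius function, inclusion--exclusion gives
\[
\prod_{d\text{ falsifies the clause}}\Phi_d(M)=\prod_{e\mid\alpha}\bigl(M^{M/(\beta e)}-1\bigr)^{\mu(e)} .
\]
Multiply the right sides over all clauses, and write the result as $a/b'$, where $a$ collects the factors with $\mu(e)=1$ and $b'$ those with $\mu(e)=-1$. Every $d$ falsifies some clause if and only if $M^M-1$ divides the integer $a/b'$. So we take $b=(M^M-1)b'$. Repeated doubling and squaring compute each factor in depth $O(\log M)$, and there are $O(m^3)$ factors, which we multiply along balanced trees.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:space}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
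The weights of the edges below are polynomially bounded, so the subgroups are generated by ordinary words of polynomial length.

(i) A circuit of depth $m+2$ computes $a=2^{2^m}$. Apply Lemma~\ref{lem:circuit} with this single output and $\bc_1=0$, and let $e$ be the last one-edge cycle attached. The path of the resulting register $(p,q)$ crosses $e$ exactly $a$ times, always in the same direction. Add an edge of weight $0$ from $q$ to $p$, and test one more counter. By~\eqref{eq:counter}, $H\cap K$ is infinite cyclic, and its generator has exponent sum $\pm2^{2^m}$ in $x_e$. So an SLP for a nontrivial element has at least $2^m$ instructions. There are $3m+7$ counters, whence $\omega\leq3m+8$.

(ii) Take $a$ and $b$ from Lemma~\ref{lem:plaisted}. Use Lemma~\ref{lem:circuit} to obtain a register $(p,q)$ with content $ay$ and another with content $-by$, for a new counter $y$. Close the second register with an edge of weight $0$, attach it to the first, and test $y$. By~\eqref{eq:counter}, $H\cap K=1$, and $Hg\cap K$ is empty if and only if $b\nmid a$, that is, if and only if the formula is satisfiable.

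Now go one step further. Add two loops at $q$, of weights $y'$ and $0$ for a new counter $y'$, and test $y'$. If $b\nmid a$, the group at $p$ remains trivial. If $b\mid a$, it becomes the kernel of an epimorphism $\FF_2\to\ZZ$, which has infinite rank. So the new intersection is finitely generated if and only if the formula is satisfiable.

In both reductions $\omega=O(m\log m)$. An algorithm running in time $2^{o(\omega/\log\omega)}n^{O(1)}$ would therefore solve $3$-SAT in $m$ variables in time $2^{o(m)}$, contrary to the Exponential Time Hypothesis~\cite{IP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For the space bound, we recompute the sets of Section~\ref{sec:several} whenever they are needed, by Savitch's doubling method. The \emph{hull} of a nonempty set of vectors is the smallest coset containing it, and the hull of the empty set is empty. Let $W_v^t(\bp,\bq)$ be the hull of the weights of the products of at most $2^t$ elementary $v$-arrows leading from $\bp$ to $\bq$. Then $W_v^0(\bp,\bq)$ is the hull of $L_v(\bp,\bq)$ and the sets $E_w(\bp,\bq)$, and
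\[
W_v^{t+1}(\bp,\bq)=\operatorname{hull}\bigcup_{\mathbf{r}\in\Pi}\bigl(W_v^t(\bp,\mathbf{r})+W_v^t(\mathbf{r},\bq)\bigr).
\]
By~\eqref{eq:D}, $W_v^t=D_v$ as soon as $2^t\geq3|\Pi|$. We run through the tuples $\mathbf{r}$ one at a time, keeping the current hull in canonical form. With $R$ as in Lemma~\ref{lem:size}, every hull met while computing $W_v^t$ is $4^{t+1}R$-bounded, by induction on $t$. The recursion has depth $O(k\log n)$ for each level of $\cT$. So each set $D_v(\bp,\bq)$ or $E_w(\bp,\bq)$ is computed in space $k^{O(\omega)}n^{O(1)}$.

The vertices and edges of $\cX$ can be enumerated in the same space, by representing each class by its lexicographically least tuple. This gives $s$, the first Betti number $r$, and the groups $Q$ and $Q_j$, and hence $f$. So~\eqref{eq:rank} can be evaluated recursively within the stated bound. For a fixed group, that bound is polynomial.

For hardness we use a theorem of Birget, Margolis, Meakin and Weil~\cite{BMMW}: it is $\mathsf{PSPACE}$-complete to decide whether given inverse automata $A_1,\dots,A_k$ over an alphabet $X$, each with one initial state $p_i$ and one accepting state $q_i$, accept a common word. An inverse automaton accepting a word also accepts its free reduction. So the question is whether the sets $A_i(p_i,q_i)\subseteq F(X)$, each of which is empty or a coset, have a common element. The group $F(X)$ embeds in $\FF_2$ by a map computable in polynomial time, and every nonabelian RAAG contains $\FF_2$. This proves the claim about cosets.

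If $\Gamma$ has no induced path on three vertices, then $G$ is a free product of free-abelian groups, which is Howson~\cite{Bau}. So a Droms group which is not Howson contains $\gen{t}\times\FF_2$, and hence $\gen{t}\times F(X\cup\{a,b\})$ for new letters $a,b$. Assume $k\geq2$. Add loops labelled $a$ and $b$ at each $q_i$, and let $P$ be the intersection of the resulting subgroups $A_i(p_i,p_i)$ of the free group. It is finitely generated. Then change the label $a$ to $ta$ in $A_1$ only. The intersection becomes $\{g\in P:|g|_a=0\}$.

If the original automata accept no common word, then $P\leq F(X)$ and this intersection equals $P$. If they accept a common word $u$, then $P$ contains $uau^{-1}$ and $ubu^{-1}$. The intersection is then a nontrivial normal subgroup of infinite index in the free group $P$, so it is not finitely generated.
\end{proof}

\end{document}
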